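# Convergence of the nonlinear Whittaker stochastic differential equations at logarithmically weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Whittaker SDEs of Borodin, Corwin and Ferrari are the linearization of a 2D growth model with exponential interactions. Chen proved that these linear SDEs converge after rescaling to the time-inverted stationary additive stochastic heat equation. We prove this convergence for the nonlinear model, with any coupling constant that is $o((\log N)^{-14})$ at scale $N$. It follows from a pointwise $L^2$ bound on the difference between the centered nonlinear and linear solutions driven by the same noise. The main step is a Boltzmann–Gibbs estimate for the non-Gaussian, non-stationary law of the model, in which the symmetry of Whittaker functions cancels the correction to the characteristic velocity.

*Keywords:* Anisotropic KPZ class; Whittaker processes; additive stochastic heat equation; Boltzmann–Gibbs principle; Helffer–Sjöstrand representation.

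*Mathematics Subject Classification:* 60K35, 60H10, 60F17.

## 1. Introduction

We study the Whittaker growth model, which was introduced by O'Connell [O, Section 9] and obtained by Borodin and Corwin [BC] as a $q\to1$ limit of the $q$-Whittaker dynamics. Its heights are indexed by $m=(m_1,m_2)\in\mathbb Z_+^2$ and satisfy

$$
dT_t(m)=dB_t(m)+\big[\mathrm e^{T_t(m-\mathbf e_2)-T_t(m)}-\mathrm e^{T_t(m)-T_t(m-\mathbf e_1)}\big]dt,\qquad t>0. \tag{1.1}
$$

The $B(m)$ are independent Brownian motions, and exponentials involving a site outside $\mathbb Z_+^2$ are omitted. We call $|m|=m_1+m_2$ the level of $m$. The process starts from O'Connell's entrance law, which corresponds to densely packed particles (Section 2.1).

Without noise, (1.1) is solved by $\overline T_t(m)=(m_2-m_1)\log t+\log(m_1!/m_2!)$. For $\beta>0$, the process $\xi^\beta_t=\beta^{-1}(T_{\beta^2t}-\overline T_{\beta^2t})$ therefore solves, with rescaled Brownian motions,

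$$
d\xi_t(m)=dB_t(m)+\frac{m_2\big(\mathrm e^{\beta[\xi_t(m-\mathbf e_2)-\xi_t(m)]}-1\big)-m_1\big(\mathrm e^{\beta[\xi_t(m)-\xi_t(m-\mathbf e_1)]}-1\big)}{\beta t}\,dt. \tag{1.2}
$$

We call these the **nonlinear Whittaker SDEs** with coupling constant $\beta$. At $\beta=0$ they reduce to

$$
d\zeta_t=dB_t+t^{-1}A\zeta_t\,dt,\qquad \zeta_0=0,\qquad Af(m)=\sum_{j=1}^2m_j[f(m-\mathbf e_j)-f(m)], \tag{1.3}
$$

and we set $\xi^0=\zeta$. In the coordinates $(m_1+1,|m|+1)$, these are the Whittaker SDEs of Borodin, Corwin and Ferrari [BCF]. They matched the limiting covariances of $\zeta$ along characteristics with those of the additive stochastic heat equation

$$
\partial_tX=\tfrac12\Delta X+\dot W\quad\text{on }\mathbb R^2. \tag{1.4}
$$

Chen [C] proved convergence at the process level and identified the limit as the stationary solution of (1.4) in inverted time. Our aim is to extend Chen's theorem from (1.3) to (1.2).

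The motivation is Wolf's prediction [W] that anisotropic Kardar–Parisi–Zhang (KPZ) growth has the logarithmic fluctuations of (1.4). Borodin and Ferrari [BF] confirmed this at a fixed time for $q=0$. The space-time results in [BCF, BCT, C] use iterated limits. The model is first made Gaussian at a fixed system size, so no nonlinearity is left when the size grows.

The closest results that keep a nonlinearity in two dimensions concern stationary systems. Cannizzaro, Erhard and Toninelli proved that the regularized anisotropic KPZ equation is logarithmically superdiffusive [CET1]. They also proved that it converges to a renormalized form of (1.4) at coupling of order $(\log N)^{-1/2}$ [CET2]. Moulard [M] proved a superdiffusive invariance principle for the stationary 2D asymmetric exclusion process. The invariant measures in these works are Gaussian or product. Out of equilibrium, the relative entropy method [JM, LS] compares with product measures, and the asymmetry in [JM] is of the order of the inverse length scale. The analogue here would be $\beta\asymp N^{-1/2}$. The law of (1.2) is neither stationary, nor Gaussian, nor product.

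Our results are stated precisely in Theorems 4.1 and 5.1.

**Theorem (Informal version).** *Drive $\xi^\beta$ and $\zeta$ by the same noise. For $m_1\asymp m_2\asymp t\asymp N$ and $\beta\ll(\log N)^{-7}$,*

$$
\big\|\xi^\beta_t(m)-\mathbb E\xi^\beta_t(m)-\zeta_t(m)\big\|_{L^2}\le C\beta(\log N)^{13}.
$$

*Let $X$ be the stationary solution of (1.4). If $\beta_N(\log N)^{14}\to0$, then*

$$
\Big(x\mapsto(\xi^{\beta_N}_{Nt}-\mathbb E\xi^{\beta_N}_{Nt})\big(\lfloor Nt+t\sqrt Nx_1\rfloor,\lfloor Nt+t\sqrt Nx_2\rfloor\big)\Big)_{t>0}\longrightarrow\big(X(\cdot,t^{-1})\big)_{t>0}
$$

*modulo constants, both for the pointwise covariances and in law as distribution-valued processes.*

The case $\beta_N=0$ is the main theorem of [C], which we use to identify the limit. For $\beta_N>0$, the statement is a single scaling limit of the fixed model (1.1), at levels of order $N$ and times $o(N/\log^{28}N)$. The pointwise bound holds in every bulk direction. It also gives a central limit theorem with logarithmic variance for (1.1) (Corollary 4.3).

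To see the difficulty, note that the nonlinear part of the drift in (1.2) has size $\beta$ and acts for a time $N$. Averaging it over a window of side $\sqrt N$ only helps when $\beta\ll N^{-1/2}$. Averaging in time does better, but a generic nonlinearity would be expected to change the characteristic velocity by order $\beta^2$. That would displace the whole window once $\beta\gg N^{-1/4}$. Reaching logarithmic $\beta$ thus requires a cancellation at all orders in $\beta$.

The cancellation comes from the symmetry of Whittaker functions in their parameters. Combined with the geometric Bender–Knuth reflection (see [BOZ]), the symmetry produces an explicit local weight under which each exponential in (1.1) has exactly its noise-free mean (Proposition 2.3). We turn this into a Boltzmann–Gibbs estimate, in the spirit of [GJ], by using the Helffer–Sjöstrand representation [HS, NS, GOS] and sensitivity bounds of the kind used in stochastic homogenization [GO]. A non-stationary form of the Kipnis–Varadhan inequality [KV] then controls the time integral.

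We have not optimized the powers of $\log N$. By analogy with [CET2], we expect the optimal condition to be $\beta_N^2\log N\to0$, but we do not prove this. We also do not treat the discrete $q$-Whittaker dynamics.

**Organization.** Section 2 derives the exact identities and concentration bounds. Section 3 proves the Boltzmann–Gibbs estimate. The pointwise comparison is in Section 4, and the process-level limit is in Section 5.

**Convention for constants.** The constants in $\lesssim$ may depend on the cone parameter $\theta$ below and on fixed exponents. In Section 5 they may also depend on a test function and a time interval. They never depend on $N$ or $\beta$. For a random vector, $\|\cdot\|_p$ is the $L^p$ norm of its Euclidean length. We write $\operatorname{sd}$ for standard deviation.

## 2. The nonlinear Whittaker SDEs

In this section we describe the law of $T_t$ at a fixed time. An edge is a pair $e=(e^-,e^+)$ of sites with $e^+=e^-+\mathbf e_j$. Put $\sigma_e=1$ if $j=1$ and $\sigma_e=-1$ if $j=2$. Define

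$$
D_ef=f(e^+)-f(e^-),\qquad D^*g(x)=\sum_{e^+=x}g_e-\sum_{e^-=x}g_e,
$$

$$
a_e=\mathrm e^{\sigma_eD_eT},\qquad J_e=\sigma_ea_e,\qquad c_e=e^+_j/t,\qquad F_e=J_e-c_eD_eT.
$$

Thus $c_e$ is the value of $a_e$ at $\overline T_t$. The drift in (1.1) is

$$
-\sum_{e^+=m}J_e=t^{-1}AT(m)-\sum_{e^+=m}F_e. \tag{2.1}
$$

With $V(u)=\mathrm e^u-1-u$, the variable $F_e$ differs from $\sigma_ec_eV(\log(a_e/c_e))$ by a constant.

### 2.1. The law at a fixed time

The levels $0,\dots,L$ evolve autonomously. On these levels, the sup-norm distance between two solutions of (1.1) with the same noise is nonincreasing. Indeed, the difference of their drifts is nonpositive at a site where their difference is maximal. We call this the *contraction property*.

Let $S_k=\sum_{|m|=k}T(m)$, $S_{-1}=0$ and $W_k=S_k-S_{k-1}$. For $\nu\in\mathbb R^{L+1}$, the Whittaker function $\psi_\nu(x)$ is the integral of $\exp(\sum_k\nu_kW_k-\sum_ea_e)$ over the arrays with top row $T^{\rm top}=x$. Let $\mathsf m^x$ be the probability measure obtained by normalizing this integrand at $\nu=0$. We use the following facts from [O, Section 2, Theorem 3.1, Sections 4 and 9].

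**(F1)** The function $\psi_\nu$ is symmetric in $\nu$. There is a smooth positive function $\vartheta_t$ such that

$$
\mu^\nu_t(dT)=\exp\Big(\sum_k\nu_kW_k-\frac t2\sum_k\nu_k^2-\sum_ea_e\Big)\vartheta_t(T^{\rm top})\,dT
$$

are probability measures, consistent in $L$. Adding $s$ to every $\nu_k$ translates every coordinate by $st$.

**(F2)** The solution of (1.1) started from $\mathsf m^x$ has density $\psi_0(x)^{-1}\mathsf p_t(x,T^{\rm top})\exp(-\sum_ea_e)$ at time $t$. Here $\mathsf p_t$ is the heat kernel of $\frac12\Delta-\sum_i\mathrm e^{x_{i+1}-x_i}$. The measures $\mu_t=\mu_t^0$ form an entrance law for (1.1).

**(F3)** Under $\mu_t$, the sum of the first $i$ entries of a level is distributed as the logarithm of the partition function of $i$ disjoint up/right paths of duration $t$ in a Brownian environment.

From now on $T_t$ has law $\mu_t$. By consistency, we may take $L$ as large as needed. For a result on line ensembles related to (2°) below, see Wu [Wu].

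**Lemma 2.1.** (1°) *$\operatorname{Var}T_t(m)\le4(|m|+1)t$.*

(2°) *The function $\vartheta_t$ is log-concave.*

(3°) *For each edge $e$ there is $\alpha_e>0$ such that*

$$
\mu_t\big(\pm\log(a_e/\alpha_e)>u\big)\le\mathrm e^{-\alpha_eV(\pm u)},\qquad u>0. \tag{2.2}
$$

**Proof.** (1°) The logarithm in (F3) is $\sqrt{it}$-Lipschitz in the Cameron–Martin norm, because the paths are disjoint. Its variance is at most $it$ by the Gaussian Poincaré inequality. Now $T_t(m)$ is the difference of two such sums with $i\le|m|+1$.

(2°) By (1°), two independent samples of $\mu_s$ have expected distance tending to zero as $s\downarrow0$. Hence there are $x_s$ for which the Wasserstein distance between $\mathsf m^{x_s}$ and $\mu_s$ tends to zero. By contraction and (F2), the measures $\psi_0(x_s)^{-1}\mathsf p_{t-s}(x_s,y)dy$ converge vaguely to $\vartheta_t(y)dy$. They are log-concave by the Trotter formula and Prékopa's theorem [BL], and so is their limit.

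(3°) By (2°) and Prékopa's theorem, the density of $\log a_e$ is $\exp(-\mathrm e^y)$ times a log-concave function. Let $\log\alpha_e$ be its mode. Then $\log(a_e/\alpha_e)$ has density $\exp(-\alpha_eV(y)-U(y))$, where $U$ is convex and minimal at $0$. Since $V(u+y)\ge V(u)+V(y)$ for $uy\ge0$, a translation of each half-line gives (2.2). ∎

### 2.2. Exact identities

The first identity says that the nonlinear part of the drift is orthogonal to all level sums.

**Lemma 2.2.** *For all $m,e,k$,*

$$
\mathbb EW_k=0,\qquad u^k(m):=\mathbb E[T(m)W_k]=\frac t{|m|+1}\mathbf 1_{\{k\le|m|\}},\qquad\mathbb E[F_eW_k]=0. \tag{2.3}
$$

**Proof.** We have $\mathbb E[\Phi W_k]=\partial_{\nu_k}\mu^\nu_t(\Phi)|_{\nu=0}$. By consistency, this vanishes if $\Phi$ depends only on levels below $k$.

Let $l=|m|$, and first take $L=l$. Under $\mu_t^\nu$, the conditional mean of $\nu_l-\sum_{e^+=m}J_e$ given the top row is $\partial_m\log\psi_\nu$. By (F1), both $\mu_t^\nu(T(m))$ and $\mu_t^\nu(\nu_l-\sum_{e^+=m}J_e)$ are symmetric in $\nu_0,\dots,\nu_l$. They increase by $st$ and $s$, respectively, when $s$ is added to every parameter. Their partial derivatives at $0$ are therefore $t/(l+1)$ and $1/(l+1)$. This gives the formula for $u^k$ and the first of the identities

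$$
\sum_{e^+=m}\mathbb E[J_eW_k]=\mathbf 1_{\{k=l\}}-\frac{u^k(m)}t,\qquad\sum_{e^-=m}\mathbb E[J_eW_k]=\mathbf 1_{\{k=l+1\}}-\frac{u^k(m)}t. \tag{2.4}
$$

For the second, take $L>l$ and integrate by parts in $T(m)$:

$$
\mathbb E[D^*J(m)W_k]=\partial_mW_k=\mathbf 1_{\{k=l\}}-\mathbf 1_{\{k=l+1\}}.
$$

Since $\sum_{e^+=m}c_e=l/t$ and $\sum_{e^-=m}c_e=(l+2)/t$, the numbers $c_eD_eu^k$ satisfy the same equations (2.4). The edges between two consecutive levels form a path, and a function on the edges of a path is determined by its sums at the vertices. Hence $\mathbb E[J_eW_k]=c_eD_eu^k$. ∎

We now localize this identity. For a site $x$, again omitting absent sites, set

$$
p_+=\mathrm e^{T(x)}\big[\mathrm e^{-T(x-\mathbf e_1)}+\mathrm e^{-T(x+\mathbf e_2)}\big],\qquad p_-=\mathrm e^{-T(x)}\big[\mathrm e^{T(x-\mathbf e_2)}+\mathrm e^{T(x+\mathbf e_1)}\big].
$$

Then $p_++p_-=\sum_{e\ni x}a_e$. Define $G_x=\frac12\log(p_+/p_-)$, $\mathsf z=2\sqrt{p_+p_-}$, and

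$$
\tau(x)=\int_0^\infty\!\!\int_0^\infty\frac{\mathrm e^{-u}\,du\,dv}{p_++p_-+u+\mathsf z\cosh v},\qquad\hat\tau(x)=\frac{2(|x|+1)}t\,\tau(x). \tag{2.5}
$$

**Proposition 2.3.** *For differentiable $\Phi$ with $\Phi\in L^2$ and $\tau(x)\partial_x\Phi\in L^1$ for $|x|=k$,*

$$
\sum_{|x|=k}\mathbb E[\hat\tau(x)\partial_x\Phi]=\frac{k+1}t\,\mathbb E[\Phi\,(W_k-W_{k+1})]. \tag{2.6}
$$

*For every $x$ and every edge $e\ni x$,*

$$
\mathbb EG_x^2=\mathbb E\tau(x),\qquad\mathbb E\hat\tau(x)=1,\qquad\mathbb E[\hat\tau(x)a_e]=c_e, \tag{2.7}
$$

$$
\frac1{1+p_++p_-}\lesssim\tau(x)\le\frac{1+|G_x|}{p_++p_-}. \tag{2.8}
$$

*Moreover, $\log\tau(x)$ is a $1$-Lipschitz function of $(\log a_e)_{e\ni x}$ in the sup norm.*

**Proof.** The Lipschitz property and the lower bound in (2.8) are immediate from (2.5). For the upper bound, drop $u$ from the denominator and use $p_++p_-=\mathsf z\cosh G_x$, together with

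$$
\int_0^\infty\frac{dv}{\cosh y+\cosh v}=\frac y{\sinh y}\le\frac{1+|y|}{\cosh y}. \tag{2.9}
$$

Neither $\mathsf z$ nor $T(x)-G_x$ depends on $T(x)$. Given the other coordinates, $G_x$ has density proportional to $\mathrm e^{-\mathsf z\cosh g}$. By (2.9) and the substitution $u=\mathsf z(\cosh y-\cosh G_x)$,

$$
\tau(x)=\mathrm e^{\mathsf z\cosh G_x}\int_{|G_x|}^\infty y\,\mathrm e^{-\mathsf z\cosh y}dy.
$$

Thus $\tau(x)$ is the Stein kernel of this conditional law, and integration by parts gives $\mathbb E[G_x\Phi]=\mathbb E[\tau(x)\partial_x\Phi]$. In particular $\mathbb E\tau(x)=\mathbb EG_x^2\le\operatorname{Var}T(x)$.

The bracket in $p_-$ at $x$, divided by the bracket in $p_+$ at $x+\mathbf e_1-\mathbf e_2$, equals $\mathrm e^{T(x-\mathbf e_2)+T(x+\mathbf e_1)}$. The two unmatched brackets on level $k$ are $\mathrm e^{-T(0,k+1)}$ and $\mathrm e^{T(k+1,0)}$. Hence

$$
2\sum_{|x|=k}G_x=2S_k-S_{k-1}-S_{k+1}=W_k-W_{k+1},
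$$

which proves (2.6). The last two identities in (2.7) follow from (2.3) and (2.6) with $k=|x|$, on taking $\Phi=T(x)$ and $\Phi=F_e$. Here $\partial_xF_e=\pm(a_e-c_e)$, and $\tau(x)a_e$ is integrable by (2.8). ∎

### 2.3. Concentration of the interactions

The identities (2.7) locate the modes $\alpha_e$. For the KPZ line ensemble, Dauvergne and Syed [DS] use a different exact identity for exponentiated gaps, and also expand around a Toda solution with the potential $V$.

**Proposition 2.4.** *There is a universal $C_0$ such that, if $1\le p\le c_e/C_0$, then, uniformly in $p$,*

$$
\|\log(a_e/c_e)\|_p+\|a_e/c_e-1\|_p+\|c_e/a_e-1\|_p\lesssim\sqrt{p/c_e}. \tag{2.10}
$$

*Moreover,*

$$
\operatorname{sd}(F_e)\lesssim1\ \text{ if }c_e\ge C_0,\qquad\operatorname{sd}(F_e)\lesssim1+|e^+|+t\ \text{ for every }e. \tag{2.11}
$$

**Proof.** By (2.2), $\|a_e-\alpha_e\|_3\lesssim1+\sqrt{\alpha_e}$, and $\|1/a_e\|_6\lesssim1/\alpha_e$ if $\alpha_e\ge12$. Put $x=e^+$ and $C_x=1/\mathbb E\tau(x)=2(|x|+1)/t\ge c_e$. If $e'\ni x$ and $\alpha_{e'}\ge12$, then (2.7), (2.8) and Hölder's inequality give

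$$
C_x^{-1}\le\|\tau(x)\|_{3/2}\lesssim(1+C_x^{-1/2})/\alpha_{e'}. \tag{2.12}
$$

In particular, $\alpha_e\lesssim1+C_x$ always holds.

Suppose that $c_e\ge C_0$ with $C_0$ large. The lower bound in (2.8) and Jensen's inequality show that some $e'\ni x$ has $\alpha_{e'}\gtrsim C_x$. Then (2.12) gives $\|\hat\tau(x)\|_{3/2}\lesssim1$, so

$$
|c_e-\alpha_e|=|\mathbb E[\hat\tau(x)(a_e-\alpha_e)]|\lesssim1+\sqrt{\alpha_e}.
$$

Thus $\alpha_e/c_e=1+O(c_e^{-1/2})$. Since $V(\pm u)\ge\min(u,u^2)/3$ for $u\ge0$, integrating (2.2) gives (2.10) and $c_e\|V(\log(a_e/c_e))\|_2\lesssim1$.

If $c_e<C_0$, then $t>1/C_0$, so $\|a_e\|_2\lesssim1+|x|$. Lemma 2.1 (1°) bounds $c_e\operatorname{sd}(D_eT)$ and completes (2.11). ∎

## 3. A Boltzmann–Gibbs estimate

In this section the time $t$ is fixed. We show that a smooth average of the nonlinear drift is nearly uncorrelated with every slowly varying observable.

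**Assumption 3.1.** Fix $\theta\in(0,1)$. Let $N$ be sufficiently large depending on $\theta$, and put $\Lambda=\log N$. The numbers $n,R$ and the site $z$ satisfy

$$
R\ge1,\qquad R\Lambda^4\le n\le N,\qquad\theta\le z_1/n,\ z_2/n\le1/\theta,\qquad\lambda:=\sqrt{t/n}\le\Lambda^{-7}.
$$

A function $\varphi$ on sites is **admissible** if $|\varphi|\le1$, $|\varphi(x)-\varphi(y)|\le|x-y|/R$, and $\varphi(x)=0$ for $|x-z|_\infty>R$. We put $\varphi_e=\varphi(e^+)$. Distances $|x-y|$ are in $\ell^1$, and an edge $e$ is located at $e^+$.

**Theorem 3.2.** *Under Assumption 3.1, for admissible $\varphi$ and every $C^1$ function $G$ with $G,\nabla_TG\in L^2(\mu_t)$,*

$$
\Big|\operatorname{Cov}\Big[\sum_e\varphi_eF_e;\,G\Big]\Big|\lesssim\Lambda^8\big(\lambda R\,\|\nabla_TG\|_2+\operatorname{sd}(G)\big).
$$

The proof occupies the rest of this section.

### 3.1. Langevin dynamics and heat kernels

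We use the variables $h=T/\lambda$. **In the rest of this section, $\nabla$ and $\partial_x$ are derivatives in $h$.** Put

$$
\omega_e=\lambda^2a_e,\qquad\kappa_e=\lambda^2c_e=e_j^+/n,\qquad b_e=\omega_e-\kappa_e,\qquad f_e=\lambda F_e.
$$

Direct computation gives

$$
\nabla f_e=D^*(b_e\mathbf 1_e),\qquad\frac{\partial\omega_e}{\partial(D_eh)}=\lambda\sigma_e\omega_e,\qquad D^*(\sigma\kappa)=0,\qquad D^*\kappa=-\frac2n. \tag{3.1}
$$

Let $Q_i=\{x:|x-z|_\infty\le iR\Lambda^2\}$ and $Q=Q_3$. Let $\partial Q$ be the outer boundary of $Q$, and let $E$ be the set of edges touching $Q$. On $E$ we have $\kappa_e=z_j/n+O(\Lambda^{-2})$. By (2.10), uniformly in $1\le p\le\Lambda^4$,

$$
\|b_e\|_p+\|\log(\omega_e/\kappa_e)\|_p+\|\kappa_e/\omega_e-1\|_p\lesssim\lambda\sqrt p. \tag{3.2}
$$

The Lipschitz property of $\log\tau$ then gives $\|\hat\tau(x)\|_p\lesssim1$ on $Q\cup\partial Q$ for fixed $p$.

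We introduce an auxiliary dynamics, in a new time variable $s$, which freezes $h$ outside $Q$:

$$
dh_s(x)=-\lambda^{-1}D^*(\sigma b)(x)\,ds+\sqrt2\,dB'_s(x),\qquad x\in Q. \tag{3.3}
$$

By (3.1), this is the Langevin dynamics for $\mu_t$. It is reversible, and we run it in equilibrium. Write $P_s=\mathrm e^{-s\mathcal L}$ for its semigroup, so that $\mathbb E[\Phi\mathcal L\Phi]=\|\nabla_Q\Phi\|_2^2$. Set

$$
\varepsilon=R^{-2},\qquad\|\Phi\|_-^2=\mathbb E[\Phi(\varepsilon+\mathcal L)^{-1}\Phi].
$$

Note that $\|\Phi\|_-\le R\|\Phi\|_2$.

Let $p(r,x;s,y)$ be the transition kernel of the random walk with time-dependent conductances $\omega(h_s)$, killed on leaving $Q$. Let $p^\kappa$ be the kernel for the conductances $\kappa$. Functions on $Q$ are extended by zero. Differentiating the flow (3.3) gives the Helffer–Sjöstrand representation [HS, GOS]:

$$
\nabla_Q(\varepsilon+\mathcal L)^{-1}\Phi=\mathcal R\nabla_Q\Phi,\qquad\mathcal Ru(x)=\int_0^\infty\mathrm e^{-\varepsilon s}\,\mathbb E_h\sum_yp(0,x;s,y)u(y,h_s)\,ds. \tag{3.4}
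$$

Here $\mathbb E_h$ is expectation given $h_0=h$. The operator $\mathcal R=(\varepsilon+\mathcal L+D^*\omega D)^{-1}$ is symmetric on $L^2(\mu_t;\mathbb R^Q)$ and bounded on each $L^p$.

For a small constant $\gamma=\gamma(\theta)>0$, define

$$
\rho(s,x)=1+\sqrt s+|x|,\qquad k_j(s,x)=\mathrm e^{-\gamma|x|/R}\rho(s,x)^{-j}.
$$

If $0\le j\le4$, $s\le s'+s''$ and $|x|\le|x'|+|x''|$, then

$$
k_4(s',x')k_j(s'',x'')\lesssim k_j(s,x)\big[\rho(s',x')^{-4}+\rho(s'',x'')^{-4}\big]. \tag{3.5}
$$

This holds because the larger of $\rho(s',x')$ and $\rho(s'',x'')$ is at least $\rho(s,x)/2$. Also $\sum_x\rho(s,x)^{-4}\lesssim(1+s)^{-1}$. Hence summing $\rho^{-4}$ in space and integrating in time costs $O(\Lambda)$, either over $[0,R^2\Lambda^3]$ or against $\mathrm e^{-\varepsilon s/2}$.

**Lemma 3.3.** *For fixed $p<\infty$, all $r,s\ge0$, $x\in Q$ and $e,e'\in E$,*

$$
\|D_ep(r,x;r+s,\cdot)\|_p\lesssim\mathrm e^{\varepsilon s/4}k_3(s,e-x),\qquad\|D_{e'}D_ep(r,\cdot\,;r+s,\cdot)\|_p\lesssim\mathrm e^{\varepsilon s/4}k_4(s,e-e').
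$$

*In the second bound, one difference acts on each spatial variable. Both bounds also hold for $p^\kappa$.*

**Proof.** By stationarity, take $r=0$. Put $S=R^2\Lambda^3$.

**Step 1.** Let $\kappa^0$ be the constant conductances $z_j/n$. The $i$-th differences of their heat kernel on $\mathbb Z^2$ obey the classical bound $C(1+s)^{-1-i/2}\exp(-c|x|^2/(1+s+|x|))$. For small $\gamma$, this is $\lesssim\mathrm e^{\varepsilon s/4}\mathrm e^{-\gamma|x|/R}k_{2+i}(s,x)$.

The killed kernel $p^0_s(x,y)$ is a signed sum over the reflected images of $y$, and no image is closer to $x$ than $y$ is. The spare exponential is summable over the images. So $p^0$ satisfies both bounds.

**Step 2.** Suppose that $|\omega-\kappa^0|\lesssim\Lambda^{-2}$ on $[0,S]\times E$. Duhamel's formula reads

$$
p(0,x;s,y)=p^0_s(x,y)-\int_0^s\sum_{e}D_ep(0,x;r,\cdot)\,(\omega_e(h_r)-\kappa^0_e)\,D_ep^0_{s-r}(\cdot,y)\,dr.
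$$

Take differences and apply (3.5). The best constant $C_*<\infty$ in either pathwise bound on $[0,S]$ satisfies $C_*\le C+C\Lambda^{-1}C_*$. Hence $C_*\le2C$. This argument also covers $p^\kappa$.

**Step 3.** The process $\lambda^{-1}\log(\omega_e/\kappa_e)$ equals $\sigma_eD_eh_s$ up to a constant. By (3.2) and (3.3), its supremum over a unit time interval has $L^{\Lambda^4}$ norm $O(\Lambda^2)$. Markov's inequality and a union bound give $|b|\lesssim\lambda\Lambda^2$ on $[0,S]\times E$, outside an event of probability at most $\mathrm e^{-\Lambda^4/2}$. Off this event, Step 2 applies.

On this event, and also for $s>S$, bound the differences of the kernel by $4$. This suffices because the claimed right-hand sides are at least $\mathrm e^{-C\Lambda^2}$ for $s\le S$, and at least $1$ for $s>S$. ∎

We call a term **negligible** if it is $O(\lambda N^{-K})$ for every $K$, in the $L^p$ norm under consideration. This is the case for $\lambda N^C\mathrm e^{-\gamma d/R}$ with $d\ge R\Lambda^2/2$. We write $\simeq$ for equality up to negligible terms.

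We also need the Jacobian $U_s^y=\partial h_s/\partial h_0(y)$. For $y\in Q$, it equals $p(0,y;s,\cdot)$. For $y\in\partial Q$ with neighbor $y'\in Q$, it equals $\mathbf 1_y+\int_0^s\omega_{yy'}(h_r)p(r,y';s,\cdot)dr$. Hence

$$
\|D_eU^y_s\|_p\lesssim\mathrm e^{\varepsilon s/4}k_{j(y)}(s,e-y),\qquad j(y)=3\text{ on }Q,\quad j(y)=0\text{ on }\partial Q. \tag{3.6}
$$

In particular, $\partial_y(\varepsilon+\mathcal L)^{-1}f_e$ is negligible for $y\in\partial Q$ and $e^+\in Q_2$. The entries of $U^y_s$ lie in $[0,1]$, so a bounded change of $h_0$ changes each $\omega_e(h_s)$ by a bounded factor. Together with the moments of $\omega$, this justifies the differentiations under expectations and time integrals in this section.

**Lemma 3.4.** (1°) *If $\Phi$ is a function of $(D_eh)_{e\in E}$ and $\Psi=(\varepsilon+\mathcal L)^{-1}\Phi$, then*

$$
\|\Phi-\mathbb E\Phi\|_-\lesssim\Lambda^2\big(\|\nabla\Psi\|_2+N^{-10}\|\nabla\Psi\|_4\big).
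$$

(2°) *For any family $(\Phi_e)_{e\in E}$ in $L^2$ and any site $x$,*

$$
\int_0^\infty\mathrm e^{-3\varepsilon s/4}\sum_{e\in E}k_3(s,e-x)\|P_s\Phi_e\|_2\,ds\lesssim\Lambda\max_e\|\Phi_e\|_-.
$$

**Proof.** (1°) We have $\|\Phi-\mathbb E\Phi\|_-^2=\varepsilon\operatorname{Var}\Psi+\|\nabla_Q\Psi\|_2^2$. The vector $\nabla\Psi$ is supported on $Q\cup\partial Q$ and has sum zero. By Lemma 2.1 (2°), the Hessian of the negative log-density of $h$ dominates the form $u\mapsto\sum_{e\in E}\omega_e(D_eu)^2$. The graph with edge set $E$ has spectral gap $\gtrsim(R\Lambda^2)^{-2}$. The Brascamp–Lieb inequality [BL] therefore gives

$$
\operatorname{Var}\Psi\le\mathbb E\sup_u\Big[2u\cdot\nabla\Psi-\sum_{e\in E}\omega_e(D_eu)^2\Big]\lesssim R^2\Lambda^4\,\mathbb E\big[|\nabla\Psi|^2\max_{e\in E}\omega_e^{-1}\big].
$$

By (3.2) with $p=\Lambda^4$, the part of $\max_e\omega_e^{-1}$ above $4/\theta$ has $L^2$ norm at most $N^{-20}$. This proves (1°).

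(2°) The spectral theorem gives $\int_0^\infty\mathrm e^{-3\varepsilon s/2}\|P_s\Phi_e\|_2^2ds\le\|\Phi_e\|_-^2$. Also $(\int_0^\infty k_3(s,x)^2ds)^{1/2}\lesssim(1+|x|)^{-2}$. Apply Cauchy–Schwarz in $s$ and sum over $e$. ∎

### 3.2. Fluctuations of the flux

Let $\mathcal R_0=(\varepsilon+\mathcal L+D^*\kappa D)^{-1}=\int_0^\infty\mathrm e^{-\varepsilon s}p^\kappa_sP_s\,ds$. On random edge fields with all moments, define

$$
\mathcal K=D\mathcal R_0D^*,\qquad\mathcal M=b-bD\mathcal RD^*b,
$$

where $b$ acts by multiplication. The resolvent identity gives

$$
\mathcal RD^*b=\mathcal R_0D^*\mathcal M,\qquad\mathcal M=b(1-\mathcal K\mathcal M)=(1-\mathcal M\mathcal K)b. \tag{3.7}
$$

Theorem 3.2 will follow from a bound on the flux $\mathcal M\varphi$. We treat its centered part first. By (3.2), (3.4), Lemma 3.3 and Hölder's inequality, every edge field $g$ satisfies

$$
\max_e\|(\mathcal Mg)_e\|_p\lesssim(\lambda+\lambda^2\Lambda)\max_e\|g_e\|_{2p}\lesssim\lambda\max_e\|g_e\|_{2p}. \tag{3.8}
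$$

**Lemma 3.5.** *Let $x\in Q_2$. Let $\Phi=\hat\tau(x)$, or let $\Phi=(\mathcal Mg)_e$ with $e^+=x$ and $g$ deterministic, $|g|\le1$. Then $\|\Phi-\mathbb E\Phi\|_-\lesssim\lambda\Lambda^3$.*

**Proof.** We claim that

$$
\|\partial_yP_s\Phi\|_4\lesssim\lambda\,\mathrm e^{\varepsilon s/4}k_{j(y)}(s,x-y). \tag{3.9}
$$

For $\hat\tau(x)$, this follows from (3.6) and $|\partial\hat\tau(x)/\partial(D_eh)|\le\lambda\hat\tau(x)$.

In the second case, the Markov property gives $P_s\Phi=\mathbb E_h[b_e(h_s)(g-Dv_s)_e]$, where

$$
v_s(x')=\int_s^\infty\mathrm e^{-\varepsilon(r-s)}\sum_{e'}D_{e'}p(s,x';r,\cdot)\,b_{e'}(h_r)g_{e'}\,dr.
$$

By Lemma 3.3, $\|D_{e'}v_s\|_p\lesssim\lambda\Lambda\le1$. The field $v_s$ solves $(-\partial_s+\varepsilon+D^*\omega D)v_s=D^*(bg)$. Differentiating this equation in $h_0(y)$ yields

$$
\partial_y\big[b_e(h_s)(g-Dv_s)_e\big]=H_e(s)-b_e(h_s)\int_s^\infty\mathrm e^{-\varepsilon(r-s)}\sum_{e'}D_eD_{e'}p(s,\cdot\,;r,\cdot)H_{e'}(r)\,dr,
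$$

where $H_{e'}(r)=\lambda\sigma_{e'}\omega_{e'}(h_r)\,(g-Dv_r)_{e'}\,D_{e'}U^y_r$. By (3.6), $\|H_{e'}(r)\|_p\lesssim\lambda\mathrm e^{\varepsilon r/4}k_{j(y)}(r,e'-y)$. The second term therefore has $L^4$ norm at most a constant times

$$
\lambda^2\mathrm e^{\varepsilon s/4}\int_s^\infty\mathrm e^{-\varepsilon(r-s)/2}\sum_{e'}k_4(r-s,e'-e)k_{j(y)}(r,e'-y)\,dr\lesssim\lambda^2\Lambda\,\mathrm e^{\varepsilon s/4}k_{j(y)}(s,e-y),
$$

by (3.5). This proves (3.9).

Integrate (3.9) against $\mathrm e^{-\varepsilon s}$. For $\Psi=(\varepsilon+\mathcal L)^{-1}\Phi$, we get $\|\partial_y\Psi\|_4\lesssim\lambda/(1+|x-y|)$ on $Q$, while $\partial_y\Psi$ is negligible on $\partial Q$. Thus $\|\nabla\Psi\|_4\lesssim\lambda\Lambda^{1/2}$, and Lemma 3.4 (1°) applies. ∎

### 3.3. Cancellation of the mean flux

A constant $c$ has $\|c\|_-=R|c|$. For the mean flux we must therefore gain a factor $R$ over (3.8). This is where the identities of Section 2.2 enter. Let $\mathbf 1$ be the edge field equal to $1$ on all of $E$.

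**Lemma 3.6.** *If $e^+\in Q_1$, then $|\mathbb E(\mathcal M\mathbf 1)_e|\lesssim\lambda/R$.*

**Proof.** Let $\Psi=(\varepsilon+\mathcal L)^{-1}f_e$ and $w=\nabla_Q\Psi=\mathcal RD^*(b_e\mathbf 1_e)$. Then

$$
(\varepsilon+\mathcal L)w=D^*(b_e\mathbf 1_e-\omega Dw)\quad\text{on }Q. \tag{3.10}
$$

Lemma 3.3 gives

$$
\|w(x)\|_p\lesssim\frac{\lambda\mathrm e^{-\gamma|x-e|/R}}{1+|x-e|},\qquad\|D_{e'}w\|_p\lesssim\frac{\lambda\mathrm e^{-\gamma|e'-e|/R}}{(1+|e'-e|)^2}. \tag{3.11}
$$

Put $\ell(x)=|x|-|e^+|$, so that $D\ell=\mathbf 1$ and $|\ell(x)|\le|x-e|$.

**Step 1.** By the symmetry of $\mathcal R$,

$$
\mathbb E(\mathcal M\mathbf 1)_e=\mathbb Eb_e-\mathbb E\sum_{e'}b_{e'}D_{e'}w.
$$

Multiply (3.10) by $\ell$, sum over $Q$ and take expectations. The boundary terms are negligible by (3.11), so

$$
\varepsilon\,\mathbb E\sum_x\ell(x)w(x)\simeq\mathbb Eb_e-\mathbb E\sum_{e'}\omega_{e'}D_{e'}w.
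$$

Since $\omega-b=\kappa$ and $D^*\kappa=-2/n$, we obtain

$$
\mathbb E(\mathcal M\mathbf 1)_e\simeq\varepsilon\,\mathbb E\sum_x\ell(x)w(x)-\frac2n\,\mathbb E\sum_xw(x). \tag{3.12}
$$

**Step 2.** Choose $K$ above all levels in $Q\cup\partial Q$, and set

$$
Y=\frac\lambda t\sum_{k=0}^K(k-|e^+|)(k+1)(W_k-W_{k+1}).
$$

This linear functional has three properties.

- By (2.3), $\mathbb E[f_eY]=0$.
- By (2.6) in the variables $h$, $\mathbb E[\Psi Y]=\sum_x\ell(x)\mathbb E[\hat\tau(x)\partial_x\Psi]$.
- On $Q$, $\partial_xY=-2\lambda^2/t=-2/n$. Indeed, $W_k-W_{k+1}=2S_k-S_{k-1}-S_{k+1}$, and the second difference of $k\mapsto(k-|e^+|)(k+1)$ is $2$.

Since $f_e=(\varepsilon+\mathcal L)\Psi$, these properties give

$$
0=\varepsilon\,\mathbb E[\Psi Y]+\mathbb E[\nabla_Q\Psi\cdot\nabla_QY]\simeq\varepsilon\,\mathbb E\sum_x\ell(x)\hat\tau(x)w(x)-\frac2n\,\mathbb E\sum_xw(x).
$$

Subtract this from (3.12) and discard the negligible sites outside $Q_2$:

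$$
\mathbb E(\mathcal M\mathbf 1)_e\simeq-\varepsilon\sum_{x\in Q_2}\ell(x)\,\mathbb E[(\hat\tau(x)-1)w(x)]. \tag{3.13}
$$

**Step 3.** Put $\mathcal E(x)=\mathbb E[w(x)(\varepsilon+\mathcal L)w(x)]$. By (3.11), $\|D_{e'}(\ell^2w)\|_p\lesssim\lambda$ for all $e'\in E$. Testing (3.10) against $\ell^2w$ gives

$$
\sum_x\ell(x)^2\mathcal E(x)\lesssim\lambda^2\sum_{e'\in E}(1+|e'-e|)^{-2}\lesssim\lambda^2\Lambda.
$$

Since $\mathbb E\hat\tau(x)=1$, Lemma 3.5 gives $|\mathbb E[(\hat\tau(x)-1)w(x)]|\lesssim\lambda\Lambda^3\mathcal E(x)^{1/2}$. By Cauchy–Schwarz over the $O(R^2\Lambda^4)$ sites of $Q_2$, the right-hand side of (3.13) has absolute value

$$
\lesssim R^{-2}\cdot\lambda\Lambda^3\cdot R\Lambda^2\cdot\lambda\Lambda^{1/2}\le\lambda/R.\qquad∎
$$

### 3.4. Proof of Theorem 3.2

**Step 1.** We show that

$$
\|(\mathcal M\varphi)_e\|_-\lesssim\lambda\Lambda^3\quad\text{for all }e\in E. \tag{3.14}
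$$

If $e^+\notin Q_1$, then $(\mathcal M\varphi)_e$ is negligible, by Lemma 3.3 and the support of $\varphi$. If $e^+\in Q_1$, then by Lemma 3.5 it suffices to prove $|\mathbb E(\mathcal M\varphi)_e|\lesssim\lambda/R$.

Regard $\varphi$ as a multiplication operator. It commutes with $b$, so (3.7) gives the operator identity $\mathcal M\varphi(1-\mathcal K\mathcal M)=(1-\mathcal M\mathcal K)\varphi\mathcal M$. Applying it to $\mathbf 1$ yields

$$
(\mathcal M\varphi)_e=\varphi_e(\mathcal M\mathbf 1)_e-(\mathcal Mg)_e,\qquad g=(\mathcal K\varphi-\varphi\mathcal K)\mathcal M\mathbf 1. \tag{3.15}
$$

Explicitly,

$$
g_{e'}=\int_0^\infty\mathrm e^{-\varepsilon s}\sum_{e''}D_{e'}D_{e''}p^\kappa_s\;(\varphi_{e''}-\varphi_{e'})\,P_s(\mathcal M\mathbf 1)_{e''}\,ds.
$$

A term with $e''$ outside $Q_1$ vanishes unless $\varphi_{e'}\ne0$, so these terms are negligible. For the other terms, Lemmas 3.5 and 3.6 give $\|(\mathcal M\mathbf 1)_{e''}\|_-\lesssim\lambda\Lambda^3$. The Lipschitz bound on $\varphi$ turns $k_4$ into $k_3/R$. Thus Lemma 3.4 (2°) gives $\|g_{e'}\|_2\lesssim\lambda\Lambda^4/R$.

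By (3.8), $\|(\mathcal Mg)_e\|_1\lesssim\lambda^2\Lambda^4/R\le\lambda/R$. Together with (3.15) and Lemma 3.6, this proves (3.14).

**Step 2.** Let $f=\sum_e\varphi_ef_e$ and $\Psi=(\varepsilon+\mathcal L)^{-1}f$. By (3.1), (3.4) and (3.7), $\nabla_Q\Psi=\mathcal R_0D^*\mathcal M\varphi$. Lemma 3.3, Lemma 3.4 (2°) and (3.14) give $\|\partial_x\Psi\|_2\lesssim\lambda\Lambda^4$ on $Q$. The derivatives on $\partial Q$ are negligible. Hence $\|\nabla\Psi\|_2\lesssim\lambda R\Lambda^6$.

Summing (3.11) gives the crude bound $\|\nabla\Psi\|_4\lesssim\lambda N^2$. By Lemma 3.4 (1°), $\|f-\mathbb Ef\|_-\lesssim\lambda R\Lambda^8$. Finally,

$$
|\operatorname{Cov}[f;G]|\le\|f-\mathbb Ef\|_-\big(\varepsilon\operatorname{Var}G+\lambda^2\|\nabla_TG\|_2^2\big)^{1/2}.
$$

Dividing by $\lambda$ proves the theorem. ∎

## 4. Comparison with the linear SDEs

We return to the growth dynamics. Gradients are again taken in $T$.

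**Theorem 4.1.** *Fix $\theta\in(0,1/2]$, and drive (1.1) and (1.3) by the same noise. If $N=|m|\ge3$, $\min(m_1,m_2)\ge\theta N$ and $0<t\le N/\log^{14}N$, then*

$$
\|T_t(m)-\mathbb ET_t(m)-\zeta_t(m)\|_2\le C(\theta)\,\frac tN\log^{13}N. \tag{4.1}
$$

*Equivalently, if (1.2) and (1.3) have the same noise and $\beta^2t\le N/\log^{14}N$, then*

$$
\|\xi^\beta_t(m)-\mathbb E\xi^\beta_t(m)-\zeta_t(m)\|_2\le C(\theta)\,\beta\,\frac tN\log^{13}N. \tag{4.2}
$$

The proof uses a version of the Kipnis–Varadhan bound [KV] that does not require stationarity.

**Lemma 4.2.** *Let $0<r_0<r_1$, and let $\Phi\in L^2(dr\,\mu_r(dT))$ on $[r_0,r_1]$. Suppose that*

$$
|\operatorname{Cov}_{\mu_r}[\Phi_r;G]|\le\mathsf a_r\|\nabla G\|_{L^2(\mu_r)}+\mathsf b_r\operatorname{sd}_{\mu_r}(G)
$$

*for all bounded Lipschitz $C^1$ functions $G$. Then*

$$
\operatorname{sd}\Big(\int_{r_0}^{r_1}\Phi_r(T_r)dr\Big)\le2\Big(\int_{r_0}^{r_1}\mathsf a_r^2dr\Big)^{1/2}+2\int_{r_0}^{r_1}\mathsf b_r\,dr.
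$$

**Proof.** We may assume that $\Phi$ is smooth and compactly supported, since an approximation error can be added to $\mathsf b_r$. Put

$$
I_s=\int_s^{r_1}\Phi_r(T_r)dr,\qquad u_s(x)=\mathbb E[I_s\mid T_s=x],\qquad v=\sup_{r_0\le s\le r_1}\operatorname{sd}(I_s).
$$

The function $u$ is a bounded classical solution of the backward equation, and $u_s$ is Lipschitz by contraction. Clearly $\operatorname{sd}(u_s(T_s))\le v$.

The martingale $\mathbb E[I_{r_0}\mid T_r,\,r\le s]$ has differential $\nabla u_s\cdot dB_s$. Hence $\int\|\nabla u_s\|_2^2ds\le v^2$. By the Markov property,

$$
\operatorname{Var}I_s=2\int_s^{r_1}\operatorname{Cov}_{\mu_r}[\Phi_r;u_r]\,dr\le2v\Big[\Big(\int\mathsf a_r^2dr\Big)^{1/2}+\int\mathsf b_r\,dr\Big].
$$

Take the supremum over $s$. ∎

**Proof of Theorem 4.1.** Brownian scaling shows that (4.1) and (4.2) are equivalent. We prove (4.1).

**Step 1.** The matrix $A$ generates two independent linear death chains. As in [C, Section 2.3], the propagator of (1.3) is therefore binomial:

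$$
\pi_r(x)=\mathrm e^{\log(t/r)A}(m,x)=\prod_{j=1}^2\mathbf P\big(\mathrm{Bin}(m_j,r/t)=x_j\big).
$$

Apply Duhamel's formula to (2.1) on $[r_0,t]$ and subtract expectations. The initial term vanishes in $L^2$ as $r_0\downarrow0$, by Lemma 2.1 (1°). Writing $\overline F_e(r)$ for the centered variable $F_e$ at time $r$, we get

$$
T_t(m)-\mathbb ET_t(m)-\zeta_t(m)=-\int_0^t\sum_e\pi_r(e^+)\overline F_e(r)\,dr. \tag{4.3}
$$

By (2.11), this has $L^2$ norm $\lesssim t(1+|m|+t)$, for all $m$ and $t$. So we may assume that $N$ is large. Put $\Lambda=\log N$, $\lambda^2=t/N$ and $n=r/\lambda^2$.

**Step 2.** If $n\le\Lambda^{13}$, then $r\le1/\Lambda$, so every edge has $c_e\ge\Lambda\ge C_0$. By (2.11), these times contribute $O(\lambda^2\Lambda^{13})$ to (4.3).

**Step 3.** Let $n>\Lambda^{13}$. Put $\varrho_r^2=1+n(1-r/t)$ and $R=\varrho_r\Lambda^2$, and let $z$ be a site nearest to $rm/t$. Assumption 3.1 holds at time $r$, with $\theta/2$ in place of $\theta$. Fourier inversion and Bernstein's inequality give the standard binomial bounds

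$$
\pi_r\lesssim\varrho_r^{-2},\qquad|D\pi_r|\lesssim\varrho_r^{-3},\qquad\sum_{|x-z|_\infty>R/2}\pi_r(x)\lesssim\mathrm e^{-c\Lambda^2}.
$$

Multiply $\pi_r$ by the cutoff $\min\{1,(2-2|x-z|_\infty/R)_+\}$. The product is $C\Lambda^2\varrho_r^{-2}$ times an admissible function. By (2.11), the remainder contributes standard deviation $O(N\mathrm e^{-c\Lambda^2})=O(\varrho_r^{-2})$ to the integrand in (4.3).

By Theorem 3.2, Lemma 4.2 applies with

$$
\mathsf a_r=C\lambda\Lambda^{12}\varrho_r^{-1},\qquad\mathsf b_r=C\Lambda^{10}\varrho_r^{-2}.
$$

Moreover,

$$
\int_0^t\varrho_r^{-2}dr=t\int_0^1\frac{du}{1+Nu(1-u)}\lesssim\lambda^2\Lambda.
$$

These times thus contribute $O(\lambda^2\Lambda^{25/2})$, which completes the proof. ∎

As a first application, we obtain the logarithmic roughness of the nonlinear model.

**Corollary 4.3.** *Let $N=|m|\to\infty$ with $\min(m_1,m_2)\ge\theta N$ and $0<t=o(N/\log^{25}N)$. Then*

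$$
\operatorname{Var}T_t(m)\sim\frac{t\log N}{2\pi\sqrt{m_1m_2}},
$$

*and the standardized variable $T_t(m)$ converges in law to a standard normal variable.*

**Proof.** The variable $\zeta_t(m)$ is Gaussian. The local central limit theorem gives $\sum_k\mathbf P(\mathrm{Bin}(m_j,u)=k)^2\sim(4\pi m_ju(1-u))^{-1/2}$ as $m_ju(1-u)\to\infty$. Hence, for all $t>0$,

$$
\operatorname{Var}\zeta_t(m)=\int_0^t\sum_x\pi_r(x)^2dr\sim\frac{t\log N}{2\pi\sqrt{m_1m_2}}. \tag{4.4}
$$

The error in (4.1) is $o(\operatorname{sd}\zeta_t(m))$ under the assumption on $t$. ∎

## 5. Convergence to the additive stochastic heat equation

In this section we make the comparison uniform in time and identify the limit.

### 5.1. The rescaled fields

We use the rescaling of [C]. Let $M(x,t)=(\lfloor Nt+t\sqrt Nx_j\rfloor)_{j=1,2}$. For $\phi\in\mathcal S(\mathbb R^2)$, put

$$
\xi^N(x,t)=(\xi^{\beta_N}_{Nt}-\mathbb E\xi^{\beta_N}_{Nt})(M(x,t)),\qquad\xi^N_t(\phi)=\int_{x_1,x_2\ge-\sqrt N}\phi(x)\xi^N(x,t)\,dx.
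$$

Define $\zeta^N$ in the same way from $\zeta$, with the same noise. Fix $\phi_0\in\mathcal S(\mathbb R^2)$ with integral $1$, and let $\mathsf R\phi=\phi-(\int\phi)\phi_0$. For a space-time white noise $W$, the stationary solution of (1.4) modulo constants is

$$
X_t(\phi)=\int_{-\infty}^t\int_{\mathbb R^2}\mathrm e^{(t-r)\Delta/2}\mathsf R\phi(x)\,W(dx,dr).
$$

**Theorem 5.1.** *Let $\beta_N\ge0$ and $\beta_N(\log N)^{14}\to0$.*

(1°) *Let $0<s\le t$ and $x,y\in\mathbb R^2$, with $s<t$ or $x\ne y$. Then*

$$
\operatorname{Cov}[\xi^N(x,s);\xi^N(y,t)]-\frac{\log N}{4\pi}-\mathfrak C_1\longrightarrow-\frac1{2\pi}\mathbf E\log\big\|x-y+\mathsf B_{1/s-1/t}\big\|.
$$

*Here $\mathsf B$ is a standard planar Brownian motion, $\|\cdot\|$ is the Euclidean norm, and $\mathfrak C_1$ is the universal constant of [C, Theorem 3.2].*

(2°) *The processes $(\xi^N_t\circ\mathsf R)_{t>0}$ converge in law to $(X_{1/t})_{t>0}$ in $D((0,\infty),\mathcal S'(\mathbb R^2))$.*

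For $\beta_N=0$, these statements are Theorems 3.2 and 4.5 of [C]. We have written $X$ as in [C, Proposition 6.1], and have combined the two terms of Chen's limiting covariance using $\Delta\log\|x\|=2\pi\delta_0$.

### 5.2. Comparison uniformly in time

**Proposition 5.2.** *Under the assumption of Theorem 5.1, for $\phi\in\mathcal S(\mathbb R^2)$, $0<t_0<t_1$ and large $N$,*

$$
\Big\|\sup_{t_0\le t\le t_1}|\xi^N_t(\phi)-\zeta^N_t(\phi)|\Big\|_2\lesssim\beta_N\log^{13}N.
$$

**Proof.** Assume $\beta=\beta_N>0$, and put $\Lambda=\log N$ and $Z_t=\xi^\beta_t-\mathbb E\xi^\beta_t-\zeta_t$. Define

$$
\Phi_t(y)=\frac1{Nt^2}\,\phi\Big(\frac{y-Nt(1,1)}{t\sqrt N}\Big),\qquad g_t(m)=\int_{m+[0,1)^2}\Phi_t(y)\,dy.
$$

The difference to be bounded is $\sum_mg_t(m)Z_{Nt}(m)$. By (2.1), its time derivative is

$$
\sum_m(\partial_tg_t+t^{-1}A^*g_t)(m)Z_{Nt}(m)-\beta N\sum_eg_t(e^+)\overline F_e(\beta^2Nt), \tag{5.1}
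$$

where $A^*g(m)=\sum_j[(m_j+1)g(m+\mathbf e_j)-m_jg(m)]$. The polynomial bounds in (2.11) and below (4.3) justify differentiating the sum.

**Step 1.** Put $d_m=1+|m-Nt(1,1)|/\sqrt N$. On the cell of $m$, we have $|\nabla^k\Phi_t|\lesssim N^{-1-k/2}d_m^{-K}$ for every $K$. Also $|m|\lesssim Nd_m$ and $t\partial_t\Phi_t=-\operatorname{div}(y\Phi_t)$.

By Taylor's formula, both $A^*g_t(m)$ and $-t\partial_tg_t(m)$ equal $\operatorname{div}(y\Phi_t)(m)+O(N^{-1}d_m^{-K})$. Therefore

$$
|g_t(m)|+|(\partial_tg_t+t^{-1}A^*g_t)(m)|\lesssim N^{-1}d_m^{-K}.
$$

For $d_m\le N^{1/4}$, (4.2) gives $\|Z_{Nt}(m)\|_2\lesssim\beta\Lambda^{13}$. For all $m$, the bound below (4.3) gives $\|Z_{Nt}(m)\|_2\lesssim\beta N(N+|m|)$. Take $K$ large. Then the value of the difference at $t_0$, and the first sum in (5.1) at each $t$, have $L^2$ norm $O(\beta\Lambda^{13})$.

**Step 2.** Let $U_t$ be the integral over $[t_0,t]$ of the second term in (5.1). Split $g_t$ by a partition of unity made of products of tent functions of mesh $\sqrt N$, centered at $Nt(1,1)+\sqrt N\,i$, $i\in\mathbb Z^2$.

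For $|i|\le N^{1/4}$, the $i$-th piece is $O(N^{-1}(1+|i|)^{-K})$ times an admissible function with $R=2\sqrt N$. Theorem 3.2 applies to it with $n=Nt$ and $\lambda=\beta$, after replacing $N$ in Assumption 3.1 by a fixed multiple. By (2.11), the other pieces contribute standard deviation $O(N^{-1})$ to $\sum_eg_t(e^+)\overline F_e$.

In the time variable $r=\beta^2Nt$, Lemma 4.2 thus applies to $U$ with $\mathsf a_r=C\Lambda^8N^{-1/2}$ and $\mathsf b_r=C\Lambda^8/(\beta N)$. We obtain

$$
\|U_t-U_s\|_2\lesssim\beta\Lambda^8|t-s|^{1/2}.
$$

Consequently, the largest increment of $U$ over the $k$-th dyadic partition of $[t_0,t_1]$ has $L^2$ norm $O(\beta\Lambda^8)$, for each $k$.

Sum these bounds over the $O(\Lambda)$ partitions down to mesh $N^{-2}$. By (2.11), $\|U_t'\|_2\lesssim\beta N$. Cauchy–Schwarz then shows that the largest oscillation within a cell of the finest partition has $L^2$ norm $O(\beta)$. Hence $\|\sup_t|U_t|\|_2\lesssim\beta\Lambda^9$. With Step 1, this proves the proposition. ∎

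**Proof of Theorem 5.1.** (1°) By (4.2), (4.4) and Cauchy–Schwarz, the covariances of $\xi^N$ and $\zeta^N$ differ by $O(\beta_N\log^{27/2}N)$, which tends to zero. Apply the case $\beta_N=0$.

(2°) By (2.1), (2.11) and (4.3), the $L^2$ norms of $Z_t(m)$ and $\partial_tZ_t(m)$ grow at most polynomially in $m$, locally uniformly in $t>0$. Hence $\sup_t|Z_t(m)|$ over a compact interval almost surely has polynomial growth, and $\xi^N-\zeta^N$ has continuous paths in $\mathcal S'(\mathbb R^2)$.

For any finite family of test functions, Proposition 5.2 and the case $\beta_N=0$ give joint convergence of the processes $\xi^N(\mathsf R\phi)$ to the claimed limit. Mitoma's theorem [Mi] states that tightness for each test function implies tightness in the space of $\mathcal S'$-valued paths. This completes the proof. ∎

**Remark 5.3.** Theorem 4.1 is not restricted to the diagonal $m_1\approx m_2$. The argument for (1°) therefore also transfers to (1.2) the limiting covariances that [BCF] obtains for (1.3) along the other bulk characteristics.

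## References

[BC] A. Borodin and I. Corwin. Macdonald processes. *Probab. Theory Related Fields* 158 (2014).

[BCF] A. Borodin, I. Corwin and P. L. Ferrari. Anisotropic (2+1)d growth and Gaussian limits of q-Whittaker processes. *Probab. Theory Related Fields* 172 (2018).

[BCT] A. Borodin, I. Corwin and F. L. Toninelli. Stochastic heat equation limit of a (2+1)d growth model. *Comm. Math. Phys.* 350 (2017).

[BF] A. Borodin and P. L. Ferrari. Anisotropic growth of random surfaces in 2+1 dimensions. *Comm. Math. Phys.* 325 (2014).

[BL] H. J. Brascamp and E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22 (1976).

[BOZ] E. Bisi, N. O'Connell and N. Zygouras. The geometric Burge correspondence and the partition function of polymer replicas. arXiv:2001.09145.

[C] Y.-T. Chen. Convergence of the rescaled Whittaker stochastic differential equations and independent sums. arXiv:1910.05333.

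[CET1] G. Cannizzaro, D. Erhard and F. Toninelli. The stationary AKPZ equation: logarithmic superdiffusivity. *Comm. Pure Appl. Math.* 76 (2023).

[CET2] G. Cannizzaro, D. Erhard and F. Toninelli. Weak coupling limit of the Anisotropic KPZ equation. *Duke Math. J.* 172 (2023).

[DS] D. Dauvergne and F. Syed. Bulk heights of the KPZ line ensemble. arXiv:2602.06876.

[GJ] P. Gonçalves and M. Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. *Arch. Ration. Mech. Anal.* 212 (2014).

[GO] A. Gloria and F. Otto. An optimal variance estimate in stochastic homogenization of discrete elliptic equations. *Ann. Probab.* 39 (2011).

[GOS] G. Giacomin, S. Olla and H. Spohn. Equilibrium fluctuations for ∇φ interface model. *Ann. Probab.* 29 (2001).

[HS] B. Helffer and J. Sjöstrand. On the correlation for Kac-like models in the convex case. *J. Stat. Phys.* 74 (1994).

[JM] M. Jara and O. Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.

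[KV] C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* 104 (1986).

[LS] C. Landim and S. Sethuraman. Non-equilibrium fluctuations of gradient exclusion processes in dimension d ≤ 3. arXiv:2609.37897.

[M] Q. Moulard. Superdiffusive invariance principle for the two-dimensional asymmetric simple exclusion process. arXiv:2610.18847.

[Mi] I. Mitoma. Tightness of probabilities on C([0,1]; S′) and D([0,1]; S′). *Ann. Probab.* 11 (1983).

[NS] A. Naddaf and T. Spencer. On homogenization and scaling limit of some gradient perturbations of a massless free field. *Comm. Math. Phys.* 183 (1997).

[O] N. O'Connell. Directed polymers and the quantum Toda lattice. *Ann. Probab.* 40 (2012).

[W] D. E. Wolf. Kinetic roughening of vicinal surfaces. *Phys. Rev. Lett.* 67 (1991).

[Wu] X. Wu. Applications of optimal transport to Dyson Brownian motions and beyond. arXiv:2412.17389.
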